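\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\cl}{cl}
\newcommand{\del}{\!\setminus\!}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title[Minimally $k$-connected matroids]{The size of a minimally $k$-connected matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mader proved that a minimally $k$-connected graph with $n\ge 3k-2$ vertices has at most $k(n-k)$ edges.
Does a minimally $k$-connected matroid of large rank $r$ likewise have at most $k(r-k+1)$ elements?
This is known for $k=2$ and $k=3$, by theorems of Murty and Oxley.
We prove it for every $k$, and show that equality holds exactly when the ground set is a disjoint union of $r-k+1$ cocircuits of size $k$.
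We prove the same for minimally vertically $k$-connected matroids that are representable over a field.
For minimally vertically $k$-connected matroids in general, we show that the ratio of size to rank and the size of a smallest cocircuit are both at most exponential in $k$, and that both can be exponential in $k$.
\end{abstract}

\maketitle

\section{Introduction}
Two classical theorems say that a minimally $k$-connected graph is sparse.
Halin~\cite{Halin} showed that such a graph has a vertex of degree $k$, and Mader~\cite{Mader71} determined how many edges it can have.

\begin{theorem}[Mader] \label{Mader}
A minimally $k$-connected graph with $n\ge 3k-2$ vertices has at most $k(n-k)$ edges.
When $n\ge 3k-1$, equality holds only for $K_{k,n-k}$.
\end{theorem}

One can try to extend these theorems to matroids using either Tutte connectivity or vertical connectivity.
Call a matroid \emph{minimally $k$-connected} if it is $k$-connected but none of its single-element deletions is, and define \emph{minimally vertically $k$-connected} in the same way.
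The second notion is the one that specializes to graphs.

For Halin's theorem, the aim is to find a $k$-element cocircuit, or \emph{$k$-cocircuit}.
Apart from small exceptions, a minimally $k$-connected matroid has one when $k\le 4$, by work of Murty~\cite{Murty}, Wong~\cite{Wong}, and Reid, Wu, and Zhou~\cite{RWZ}.
For all $k\ge4$, Costalonga, Deng, and Zhou~\cite{CDZ} showed that every circuit of such a matroid meets a cocircuit of size at most $2k-3$.
Less is known for vertical connectivity.
Oxley and Walsh~\cite{OW} found a cocircuit of size at most five when $k=4$, and conjectured that, for each $k\ge 4$, infinitely many minimally vertically $k$-connected matroids have no $k$-cocircuit.

Our main subject is Mader's theorem.
The cycle matroid of a connected $n$-vertex graph has rank $n-1$, so the question is the following.

\begin{problem} \label{problem}
Let $M$ be a matroid of large rank $r$ that is minimally $k$-connected, or minimally vertically $k$-connected.
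Is $|E(M)|\le k(r-k+1)$?
\end{problem}

Murty~\cite{Murty} proved the bound $2r-2$ for $k=2$ and $r\ge3$, and Oxley~\cite{Oxley81} proved the bound $3r-6$ for $k=3$ and $r\ge 7$.
Ge and Oxley~\cite{GO} recently obtained related bounds for the same two values of $k$.
When $k\ge4$, the best bound that we know of for Tutte connectivity is about $(2k-3)r$, which follows easily from~\cite{CDZ}.
We answer Problem~\ref{problem} for Tutte connectivity for all of the remaining values of $k$.

\begin{theorem} \label{tutte}
Let $k\ge3$, and let $M$ be a minimally $k$-connected matroid of rank $r\ge 2k^6$.
Then
\[
|E(M)|\le k(r-k+1),
\]
with equality if and only if $E(M)$ is a disjoint union of $r-k+1$ cocircuits of size $k$.
\end{theorem}

The bound is attained in every such rank, as we show in Section~\ref{exp}.
For vertical connectivity, the same conclusion holds for all representable matroids.

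\begin{theorem} \label{rep}
Let $k\ge 3$, and let $M$ be a minimally vertically $k$-connected matroid of rank $r\ge k$ that is representable over some field.
Then
\begin{enumerate}[$(1)$]
\item $|E(M)|\le kr-\binom k2$, and
\item if $r\ge k^2$, then $|E(M)|\le k(r-k+1)$, with equality if and only if $E(M)$ is a disjoint union of $r-k+1$ cocircuits of size $k$.
\end{enumerate}
\end{theorem}

The matroids $M(K_{k+1})$ and $M(K_{k,r-k+1})$ attain these two bounds.
Thus, in large rank, the extremal function over every field is the same as it is for graphs.
If representability is dropped, then the analogues of Halin's and Mader's theorems survive, but only with constants that are exponential in $k$.

\begin{theorem} \label{general}
Let $k\ge3$.
\begin{enumerate}[$(1)$]
\item Every minimally vertically $k$-connected matroid of rank $r\ge k$ has at most $16^kr$ elements, and has a cocircuit of size at most $16^k$.
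\item If $k$ is sufficiently large, then there are minimally vertically $k$-connected matroids of arbitrarily large rank $r$ that have at least $2^{k/25}r$ elements, and whose cocircuits all have size at least $2^{k/25}$.
\end{enumerate}
\end{theorem}

In particular, the conjecture of Oxley and Walsh holds in a strong form for large $k$.
On the other hand, our proofs of Theorems~\ref{tutte} and~\ref{rep} show that, in those two settings, the exact conclusion of Halin's theorem holds whenever the matroid is dense enough.

\begin{theorem} \label{halin}
Let $k\ge3$, and let $M$ be a matroid of rank $r\ge4k$.
\begin{enumerate}[$(1)$]
\item If $M$ is minimally $k$-connected, then the number of elements that are in no $k$-cocircuit is at most $k^3(kr-|E(M)|)$.
\item If $M$ is minimally vertically $k$-connected and representable, then $M$ has at least $3|E(M)|-(3k-1)r$ pairwise disjoint $k$-cocircuits.
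\end{enumerate}
\end{theorem}

For graphs, one can count edges using Mader's theorem~\cite{Mader72} that every cycle contains a vertex of degree $k$.
We have no such supply of $k$-cocircuits at the outset, and we get around this in two ways.
For Theorem~\ref{tutte}, we show that the excess of a cocircuit with more than $k$ elements is offset by its overlaps with other cocircuits.
For Theorem~\ref{rep}, we study stresses on the representing vectors.
These belong to the rigidity theory for matroids of Develin, Martin, and Reiner~\cite{DMR}.
Bounds of the same form as Theorem~\ref{rep}(1) are known for minimally globally rigid graphs and related classes, where stresses also play a central role~\cite{GJJ,GJ}.

Section~\ref{prelim} contains the connectivity lemmas that we need.
Sections~\ref{tuttesec} and~\ref{repsec} prove Theorems~\ref{tutte} and~\ref{rep}, together with the two parts of Theorem~\ref{halin}.
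Section~\ref{exp} proves Theorem~\ref{general}, and Section~\ref{open} lists some open problems.

\section{Preliminaries} \label{prelim}
Undefined terms are as in~\cite{Oxley}, and $k\ge3$ throughout.
Let $M$ be a matroid with ground set $E$ and rank $r$.
For $A,B\subseteq E$, put
\[
\sigma(A,B)=r(A)+r(B)-r,
\]
so the connectivity function is $\lambda_M(A)=\sigma(A,E-A)$.
A partition $(A,B)$ of $E$ with $\sigma(A,B)<j$ is a \emph{$j$-separation} if $|A|,|B|\ge j$, and a \emph{vertical $j$-separation} if $r(A),r(B)\ge j$.
We say that $M$ is \emph{$k$-connected}, or \emph{vertically $k$-connected}, if it has no separation of the corresponding kind with $1\le j<k$.
Equivalently, $M$ is vertically $k$-connected if $\sigma(A,B)\ge k-1$ for each partition $(A,B)$ of $E$ into two non-spanning sets.

By submodularity,
\begin{equation} \label{uncross}
\sigma(A\cap A',B\cup B')+\sigma(A\cup A',B\cap B')\le\sigma(A,B)+\sigma(A',B').
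\end{equation}
Also, removing a cocircuit from a set that it meets lowers the rank of that set.
Hence, if $D_1,\dots,D_p$ are cocircuits, and each contains an element of $X$ that is in none of its predecessors, then
\begin{equation} \label{peel}
r\bigl(X-(D_1\cup\dots\cup D_p)\bigr)\le r(X)-p.
\end{equation}

A \emph{split} for an element $e$ is a partition $(A,B)$ of $E-e$ with $\sigma(A,B)\le k-2$ and $r(A),r(B)\ge k-1$.
We call $A$ and $B$ \emph{sides} of $e$.

\begin{lemma} \label{basic}
Let $M$ be a vertically $k$-connected matroid of rank $r\ge k$, and let $e\in E$.
\begin{enumerate}[$(i)$]
\item Every cocircuit of $M$ has rank at least $k$.
\item If $(A,B)$ is a partition of $E-e$ with $r(A),r(B)\ge k-2$, then $\sigma(A,B)\ge k-2$.
\item Each split $(A,B)$ for $e$ has $\sigma(A,B)=k-2$ and $e\notin\cl(A)\cup\cl(B)$.
If $M\del e$ is not vertically $k$-connected, then $e$ has a split.
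\item If $M$ is minimally $k$-connected, then its circuits have at least $k$ elements, and it is minimally vertically $k$-connected.
\end{enumerate}
\end{lemma}
\begin{proof}
A cocircuit $C^*$ of rank less than $k$ would be non-spanning, with $\lambda_M(C^*)=r(C^*)-1\le k-2$.
This gives $(i)$, so $r(M\del e)=r$.

Let $(A,B)$ be a partition of $E-e$ into non-spanning sets with $\sigma(A,B)\le k-2$.
Neither part spans $e$, since otherwise adding $e$ to that part contradicts vertical $k$-connectivity.
If $\sigma(A,B)\le k-3$, then $r(A)+r(B)\le 2r-3$.
Then some part has rank at most $r-2$, and adding $e$ to it gives the same contradiction.
So $\sigma(A,B)=k-2$, and therefore $r(A),r(B)\ge k-1$.
Both parts of a partition are non-spanning exactly when $\sigma$ is less than both of their ranks, so $(ii)$ and $(iii)$ follow.

By $(i)$, we have $|E|\ge 2k-1$.
So if $M$ is $k$-connected, then it has no circuit with fewer than $k$ elements~\cite[Proposition 8.2.1]{Oxley}.
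Every $j$-separation of $M\del e$ with $j<k$ is then vertical, and $(iv)$ follows.
\end{proof}

A set is \emph{small} if it is the union of two sets of rank at most $k-2$.
An element of a minimally vertically $k$-connected matroid is \emph{light} if it has a small side, and is \emph{heavy} otherwise.
The next lemma is a version, for vertical connectivity and relative to a set $Y$, of the theorems on critical circuits in~\cite{CDZ,Mader72}.

\begin{lemma} \label{heavy}
Let $M$ be a minimally vertically $k$-connected matroid of rank at least $k$, and let $I$ be its set of heavy elements.
Suppose that $Y\subseteq E-I$, and that each heavy element has a side disjoint from $Y$.
Then $I$ is independent in $M/Y$.
In particular, $I$ is independent in $M$.
\end{lemma}
\begin{proof}
Suppose that $I$ contains a circuit $C$ of $M/Y$.
Choose $e\in C$ and a split $(A,B)$ for $e$ with $Y\subseteq B$ so that $|A|$ is minimum.
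As $e\notin\cl(B)$, there is an element $f$ in $C\cap A$.
Let $(A',B')$ be a split for $f$ with $e\in B'$.
By the choice of $A$, no subset of $A-f$ is a side of $f$.

\begin{claim} \label{c1}
If $r(B\cap B')\ge k-2$, then $r(A\cap A')\le k-2$.
\end{claim}
The pair $(A\cup A',B\cap B')$ partitions $E-e$, so its $\sigma$-value is at least $k-2$, by Lemma~\ref{basic}$(ii)$.
By \eqref{uncross}, the partition $(A\cap A',B\cup B')$ of $E-f$ has $\sigma$-value at most $k-2$.
Since $A\cap A'$ is not a side of $f$, we obtain \ref{c1}.

\begin{claim} \label{c2}
If $r(B\cap A')\ge k-1$, then $r(A\cap B')\le k-3$.
\end{claim}
The pair $(A\cup B',B\cap A')$ partitions $E$, so its $\sigma$-value is at least $k-1$.
By \eqref{uncross}, the partition $(A\cap B',B\cup A')$ of $E-\{e,f\}$ has $\sigma$-value at most $k-3$.
Adding $e$ to either part gives a partition of $E-f$ with $\sigma$-value at most $k-2$.
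Since $A\cap B'$ is not a side of $f$, its rank is at most $k-2$.
If equality holds, then, as $e\notin\cl(A)$, the set $(A\cap B')\cup e$ is a small side of $f$, a contradiction.
This proves \ref{c2}.

If the hypotheses of \ref{c1} and \ref{c2} both hold, then $A=(A\cap A')\cup((A\cap B')\cup f)$ is small.
If neither holds, then $B$ is small.
If only the first holds, then $A'$ is small.
If only the second holds, then $B'=(A\cap B')\cup((B\cap B')\cup e)$ is small.
In each case $e$ or $f$ is light, a contradiction.
\end{proof}

\section{The proofs for $k$-connected matroids} \label{tuttesec}
We prove Theorem~\ref{tutte} by deleting the elements in batches, and comparing the size of each batch with the rank that is lost.
For a set $Z$ in a matroid $N$, put
\[
t_N(Z)=r(N)-r(N\del Z)\quad\text{and}\quad \delta_N(Z)=k\,t_N(Z)-|Z|.
\]
If $Z$ and $Z'$ are disjoint, then $\delta_N(Z\cup Z')=\delta_N(Z)+\delta_{N\del Z}(Z')$.
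If $C$ is a cocircuit that is not contained in $Z$, then $t_N(Z\cup C)>t_N(Z)$.
It follows that if $U$ is a union of cocircuits and $t_N(U)=2$, then any two distinct cocircuits in $U$ have union $U$.

Our first lemma measures the gain from overlapping cocircuits.

\begin{lemma} \label{cluster}
Let $C_0,C_1,\dots,C_m$ be distinct cocircuits of a matroid $N$, where $m\le k-1$.
Suppose that $|C_i|\le|C_0|\le 2k-3$ and $|C_i-C_0|\le k-1$ for each $i\ge 1$.
Then some union $U$ of sets $C_i-C_0$ has $\delta_{N\del C_0}(U)\ge m$.
\end{lemma}
\begin{proof}
Write $P_i=C_i-C_0$ for $i\ge1$, and write $t$ and $\delta$ for $t_{N\del C_0}$ and $\delta_{N\del C_0}$.
We may assume that every union $U$ of sets $P_i$ has $\delta(U)<k$.
Then $t(P_i)=1$.
As the complement of $P_i$ in $N\del C_0$ is a flat, $P_i$ is a cocircuit of $N\del C_0$.

\begin{claim} \label{repeat}
If $P_i=P$ for $j\ge1$ values of $i$, then $|P|\le k-j$.
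\end{claim}
We may assume that $2\le j\le k-1$.
As $t_N(C_0\cup P)=2$, the $j$ corresponding sets $C_0-C_i$ are pairwise disjoint.
Each has at least $|P|$ elements, since $|C_i|\le|C_0|$.
Hence $j|P|\le 2k-3<j(k-j+1)$, and \ref{repeat} follows.

We now show, by induction on $|L|$, that $U=\bigcup_{i\in L}P_i$ has $\delta(U)\ge|L|$ for all $L\subseteq\{1,\dots,m\}$.
We may assume that $L\ne\varnothing$.
Choose an element of $U$ that is in $P_i$ for as few $i\in L$ as possible, and relabel so that these indices are $1,\dots,j$.
Let $U'$ be the union of the other $|L|-j$ sets, and let $Q=U-U'$.
By the choice of our element, $Q\subseteq P_1\cap\dots\cap P_j$.
Since $t(U)>t(U')$, induction gives $\delta(U)\ge |L|-j+k-|Q|$.
So it suffices to show that $|Q|\le k-j$.

Let $R=P_1\cup\dots\cup P_j$.
If $t(R)=1$, then $P_1=\dots=P_j$, and \ref{repeat} applies.
Suppose that $t(R)=2$, so $|R|>k$.
Let $P$ range over the distinct sets among $P_1,\dots,P_j$, and let $j_P$ be the number of times that $P$ occurs.
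The sets $R-P$ are disjoint from each other and from $Q$.
By \ref{repeat},
\[
|Q|\le |R|-\sum_P\bigl(|R|-k+j_P\bigr)\le k-j.
\]

Finally, suppose that $t(R)\ge3$ and $|Q|>k-j$.
Some union $R'$ of at most three of $P_1,\dots,P_j$ has $t(R')\ge3$, and so has more than $2k$ elements.
If $j\le k/2$, then $|R'|\le 3(k-1)-2|Q|<2k$.
If $j>k/2$, then, as each element of $U$ is in at least $j$ of the sets, $|R'|\le|U|\le (k-1)^2/j<2k$.
Both cases are contradictory.
\end{proof}

For the rest of this section, $M$ is a minimally $k$-connected matroid of rank $r\ge4k$.
By Lemma~\ref{basic}$(iv)$, all sets of size at most $k-1$ are independent, so a set is small exactly when it has at most $2k-4$ elements.
Let $I$ be the set of heavy elements, and let $E_0$ be the set of elements that are in no $k$-cocircuit.
If $e$ is in a $k$-cocircuit $C^*$, then $C^*-e$ is a small side of $e$.
Thus $I\subseteq E_0$.

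For each $e\in E_0$, fix a split $(A_e,B_e)$ with $|A_e|$ minimum, and put $X_e=A_e\cup e$.
Then $\lambda_M(X_e)=k-1$, and $e$ is a coloop of $M|X_e$.
If $e$ is light, then $|X_e|\le 2k-3$.
Moreover, $X_e$ is dependent.
Otherwise $r^*(X_e)=\lambda_M(X_e)=k-1$, so every $k$-element subset of $X_e$ is a cocircuit, contrary to $e\in E_0$.

Call a subset $Y$ of $E-E_0$ \emph{clear} if it avoids $X_e$ for each light $e\in E_0$, and avoids $A_e$ or $B_e$ for each heavy $e$.
The empty set is clear, and Lemma~\ref{heavy} applies to every clear set.

\begin{lemma} \label{step}
Let $Y$ be clear, let $F$ be a non-empty subset of $E_0$, and let $N=M|(F\cup Y)$.
Then $F$ has a non-empty subset $Z$ with $|Z|\le k(k-1)$ so that either
\begin{enumerate}[$(i)$]
\item $\delta_N(Z)\ge1$, or
\item $\delta_N(Z)=0$ and $|Z\cap I|>t_N(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that no subset of $F$ of size at most $k(k-1)$ satisfies $(i)$.
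Then $F$ contains no coloop of $N$, so $F\not\subseteq I$, by Lemma~\ref{heavy}.
Also, the union of two distinct cocircuits of $N$ that lie in $F$ has at least $2k$ elements.

Let $e\in F$ be light, and let $D=X_e\cap E(N)$.
Then $D\subseteq F$, and $e\notin\cl(E(N)-D)$.
As $|D|\le 2k-3$, our assumption forces $t_N(D)=1$.
So $D$ contains a unique cocircuit $C_e$ of $N$.
This cocircuit contains $e$, and it has at least $k$ elements, again by our assumption.
Since $r(D)-1=\lambda_N(D)\le\lambda_M(X_e)=k-1$, and $e$ is a coloop of $M|X_e$, we have $r(C_e-e)=k-1$.

Choose a light $e\in F$ with $|C_e|$ maximum, and write $|C_e|=k+d$.
Then $0\le d\le k-3$.

\begin{claim} \label{d0}
If $d=0$, then $(ii)$ holds with $Z=C_e$.
\end{claim}
Let $f\in C_e$ be light.
Then $|C_e\cup C_f|<2k$, so $C_f=C_e$.
Hence $|X_e\cap X_f|\ge k$, and $|B_e\cap B_f|\ge |E|-(3k-6)\ge k-1$.
The partition $(A_f\cup X_e,B_f\cap B_e)$ of $E$ therefore has $\sigma$-value at least $k-1$.
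By \eqref{uncross}, the partition $(A_f\cap X_e,B_f\cup B_e)$ of $E-f$ is a split for $f$.
The choice of $A_f$ implies that $X_f\subseteq X_e$, and, by symmetry, $X_f=X_e$.
So each light element of $C_e$ is a coloop of $M|X_e$.
As $X_e$ contains a circuit, there are at most $(2k-3)-k$ such coloops.
Thus $|C_e\cap I|\ge3$, and \ref{d0} holds.

Now assume that $d\ge1$, and let $T=C_e-e$.
Then $M|T\cong U_{k-1,k-1+d}$.
Let $f\in T$ be light.
Since $T-C_f$ does not span $f$, it has at most $k-2$ elements.
So $|C_f\cap T|\ge d+1$, and
\[
|C_f-C_e|\le|C_f|-d-1\le k-1.
\]
If $|C_f|=k$, then $C_f\ne C_e$ and $|C_e\cup C_f|\le 2k-1$, a contradiction.
So $|C_f|>k$, and hence $f$ is the only coloop of $M|C_f$.
Therefore the cocircuits $C_f$, for light $f\in T$, are distinct from each other and from $C_e$.

As $I$ is independent, $|T\cap I|\le k-1$, so $T$ has at least $d$ light elements.
Let $m=d+1$ if it has more than $d$, and let $m=d$ otherwise.
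Apply Lemma~\ref{cluster} to $C_0=C_e$ and $m$ of the cocircuits $C_f$.
Since $\delta_N(C_e)=-d$, we obtain a set $Z$ with $C_e\subseteq Z\subseteq F$ for which
\[
\delta_N(Z)\ge m-d\quad\text{and}\quad |Z|\le k+d+m(k-1)\le k(k-1).
\]
By our assumption, $m=d$ and $\delta_N(Z)=0$.
Then $t_N(Z)=|Z|/k\le d+1\le k-2$, whereas $|Z\cap I|\ge|T\cap I|=k-1$.
So $(ii)$ holds.
\end{proof}

A batch of the second kind uses up heavy elements faster than it uses up rank.
As $I$ is independent, this cannot happen too often.

\begin{lemma} \label{sum}
If $Y$ is clear, then $k\bigl(r(E_0\cup Y)-r(Y)\bigr)-|E_0|\ge |E_0|/k^3$.
\end{lemma}
\begin{proof}
Starting with $F=E_0$, repeatedly apply Lemma~\ref{step} and remove $Z$ from $F$.
This partitions $E_0$ into sets $Z_1,\dots,Z_\ell$, where $\ell\ge|E_0|/k^2$.
Let $t_i$ and $\delta_i$ be the values of $t_N(Z_i)$ and $\delta_N(Z_i)$ when $Z_i$ is removed.
For each $i$,
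\[
k\delta_i+|Z_i\cap I|-t_i\ge1.
\]
This is immediate if $\delta_i=0$.
If $\delta_i\ge1$, then it holds because $t_i=(|Z_i|+\delta_i)/k\le k-1+\delta_i/k<k\delta_i$.
By Lemma~\ref{heavy}, $\sum t_i=r(E_0\cup Y)-r(Y)\ge|I|$.
Summing over $i$ gives $k\sum\delta_i\ge\ell$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{tutte} and~\ref{halin}$(1)$]
Choose $k$-cocircuits $D_1,\dots,D_p$ with union $E-E_0$, so that none is contained in the union of its predecessors.
Let $b=kp-|E-E_0|$, so $b\ge0$.
By \eqref{peel}, $r\ge p+r(E_0)$.
Lemma~\ref{sum}, with $Y=\varnothing$, gives
\begin{equation} \label{deficit}
kr-|E|\ge b+k\,r(E_0)-|E_0|\ge b+|E_0|/k^3.
\end{equation}
This proves Theorem~\ref{halin}(1).

Now assume that $r\ge2k^6$ and $|E|\ge k(r-k+1)$.
By \eqref{deficit}, $b<k^2$ and $|E_0|<k^5$, so $p>r-k-k^4$.
Call $D_i$ \emph{isolated} if it meets no other $D_j$.
An element that is in $c\ge2$ of these cocircuits contributes $c-1$ to $b$, so all but at most $2b$ of them are isolated.

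We show that some isolated $D_i$ is clear.
If $e\in E_0$ is light, then $X_e$ meets at most $2k-4$ isolated cocircuits.
Let $e$ be heavy, and suppose that $c$ isolated cocircuits, with union $U$, meet both $A_e$ and $B_e$.
By \eqref{peel},
\[
r(E-U)\le (r(A_e)-c)+(r(B_e)-c)+1=r+k-1-2c,
\]
and also $r(E-U)\ge p-c+r(E_0)$.
Since $|E_0|\le k\,r(E_0)$, it follows that
\[
|E|\le k(p+r(E_0))\le k(r+k-1-c).
\]
Thus $c\le 2k-2$.
The number of cocircuits $D_i$ that are isolated and clear is therefore at least
\[
(r-k-k^4)-2k^2-(2k-2)k^5,
\]
which is positive.

Let $Y$ be such a cocircuit.
Then $r(Y)=k$, and removing the other $p-1$ cocircuits shows that $r\ge p-1+r(E_0\cup Y)$.
By Lemma~\ref{sum},
\begin{align*}
k(r-k+1)-|E|&\ge b+k\bigl(r(E_0\cup Y)-r(Y)\bigr)-|E_0|\\
&\ge b+|E_0|/k^3.
\end{align*}
Hence $|E|=k(r-k+1)$, while $b=0$ and $E_0=\varnothing$.
So $D_1,\dots,D_p$ partition $E$, and $p=r-k+1$.
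Conversely, such a partition clearly gives equality.
\end{proof}

\section{The proofs for representable matroids} \label{repsec}
In this section, $M$ is a representable minimally vertically $k$-connected matroid of rank $r\ge k$, and $n=r-k+1$.
By Lemma~\ref{basic}$(iii)$, $M$ is simple.
After extending the field, we may regard $E$ as a spanning subset of an $r$-dimensional vector space $V$ over an infinite field $\bF$.
We write $\spn X$ for the linear span of $X$.

For each $e\in E$, fix a split, and let $P_e$ and $Q_e$ be the spans of its two sides.
Then $P_e+Q_e=V$, the space $W_e=P_e\cap Q_e$ has dimension $k-2$, and $e$ is the only element of $E$ outside $P_e\cup Q_e$.
Put
\[
G_e=(P_e+\spn e)\cap(Q_e+\spn e).
\]
This space has dimension $k$ and contains $e$, and both $G_e\cap P_e$ and $G_e\cap Q_e$ have dimension $k-1$.
We say that $e$ \emph{divides} a subspace if that subspace is contained in neither $P_e$ nor $Q_e$.
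In particular, $e$ divides every subspace that contains $e$.

\begin{lemma} \label{same}
Suppose that $r>k$.
Let $Y\subseteq E$, where $|Y|\ge2$ and the spaces $G_e$ with $e\in Y$ all equal $G$.
Then $|Y|\le k$.
If $|Y|=k$ or $Y=E\cap G$, then $Y$ is a $k$-cocircuit.
\end{lemma}
\begin{proof}
The set $E-G$ is non-empty.
Let $R$ be a component of the loopless matroid on $E-G$ that is represented in $V/G$.
For each $e\in Y$, the images of $P_e$ and $Q_e$ span $V/G$, and their dimensions sum to $r-k$.
So these images are complementary, and $R$ lies in $P_e$ or in $Q_e$.
Neither $R$ nor $E-R$ spans $V$, and $\spn R\cap\spn{E-R}\subseteq G$.
By vertical $k$-connectivity, $H=\spn R\cap G$ has dimension at least $k-1$.
Thus $H$ is $G\cap P_e$ or $G\cap Q_e$, according to which of $P_e$ and $Q_e$ contains $R$.
As this holds for all $e\in Y$, we have $H\cap Y=\varnothing$.

Fix one component $R$, and name the sides so that $R\subseteq Q_e$ for all $e\in Y$.
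Then $Y-e\subseteq P_e$ for each $e\in Y$.
So $Y$ is independent, and $|Y|\le k$.
Since $G\cap P_e$ meets $Y$, the previous paragraph shows that no component lies in $P_e$.
Hence $E-G\subseteq Q_e$.

If $|Y|=k$, then $Y$ is a basis of $G$, and $G\cap P_e=\spn{Y-e}$ for all $e\in Y$.
No non-zero vector lies in all of these spaces, so $(E\cap G)-Y\subseteq H$.
This inclusion is trivial if $Y=E\cap G$.
In both cases $E-Y\subseteq Q_e$, so $Y$ contains a cocircuit.
By Lemma~\ref{basic}$(i)$, $Y$ is a $k$-cocircuit.
\end{proof}

Next we intersect the spaces $G_e$ with a generic subspace of codimension $k-1$.

\begin{lemma} \label{generic}
There is an $n$-dimensional subspace $K$ of $V$ and, for each $e\in E$, there are a non-zero vector $v_e$ and linear functionals $\mu_e$ and $\alpha_e$ on $V$, so that, for all $e,f\in E$,
\begin{enumerate}[$(i)$]
\item $K\cap G_e=\spn{v_e}$, and $\spn{v_e}=\spn{v_f}$ only if $G_e=G_f$;
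\item $\mu_e$ vanishes on $K$, while $\alpha_e$ agrees with $\mu_e$ on $P_e$ and vanishes on $Q_e$;
\item $v_e\notin P_e$, and $v_e-\alpha_e(e)e\in P_e$; and
\item $\alpha_e(v_f)\ne0$ if and only if $e$ divides $G_f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $e$, fix bases $w_1,\dots,w_{k-2}$ of $W_e$ and $x_1,\dots,x_k$ of $G_e$.
Given a linear map $\pi\colon V\to\bF^{k-1}$, define
\begin{align*}
\mu_e(x)&=\det(\pi w_1,\dots,\pi w_{k-2},\pi x),\\
v_e&=\sum_{i=1}^k(-1)^i\det(\pi x_j:j\ne i)\,x_i.
\end{align*}
Then $\pi v_e=0$, and $v_e\ne0$ exactly when $\pi(G_e)=\bF^{k-1}$.
As $\mu_e$ vanishes on $W_e$, there is a unique functional $\alpha_e$ that agrees with $\mu_e$ on $P_e$ and vanishes on $Q_e$.
The scalar $\alpha_e(v_f)$ is a polynomial in the entries of $\pi$, and it is zero if $e$ does not divide $G_f$.

Suppose that $e$ divides $G_f$.
Choose $v\in G_f-(P_e\cup Q_e)$, and write $v=p+q$ with $p\in P_e$ and $q\in Q_e$.
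The space $W_e+\spn p$ has dimension $k-1$ and does not contain $v$.
So both it and $G_f$ have $(k-1)$-dimensional images in $V/\spn v$, and some $\pi$ with $\pi v=0$ maps both onto $\bF^{k-1}$.
For this $\pi$, the vector $v_f$ is a non-zero multiple of $v$, and $\alpha_e(v)=\mu_e(p)\ne0$.
Thus the polynomial $\alpha_e(v_f)$ is non-zero.

As $\bF$ is infinite, we can choose $\pi$ so that $(iv)$ holds, and so that $\pi$ is injective on each $G_e\cap P_e$ and on each $G_e\cap G_f$ with $G_e\ne G_f$.
Let $K=\ker\pi$.
Then $\dim K=n$, statements $(i)$ and $(ii)$ hold, and $v_e\notin P_e$.
If $e=p+q$ with $p\in P_e$ and $q\in Q_e$, then $G_e\cap P_e=W_e+\spn p$, so $\alpha_e(e)=\mu_e(p)\neq0$.
Since $v_e\in P_e+\spn e$, we can rescale $v_e$ to obtain $(iii)$.
\end{proof}

For a subspace $U$ of $V$, let $S(U)$ be the span of the tensors $u\otimes u$ with $u\in U$.
In every characteristic, this is the space of symmetric tensors in $U\otimes U$, and its dimension is $\binom{\dim U+1}{2}$.
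Put
\[
D=\dim\bigl(S(V)/S(K)\bigr)=(k-1)n+\tbinom k2.
\]
A pair $(F,\Gamma)$ of subsets of $E$ is \emph{admissible} if no element of $F$ divides any $G_g$ with $g\in\Gamma$.
For such a pair, let
\[
T_\Gamma=S(K)+\sum_{g\in\Gamma}S(G_g)\quad\text{and}\quad K_\Gamma=\spn{v_g:g\in\Gamma}.
\]
The following lemma is the main step in the proof of Theorem~\ref{rep}.

\begin{lemma} \label{stress}
Let $(F,\Gamma)$ be admissible.
Then there are a set $J\subseteq F$ and pairwise disjoint sets $Y_h\subseteq F$, for $h\in J$, so that
\begin{enumerate}[$(i)$]
\item $|J|\ge|F|-\dim(S(V)/T_\Gamma)$;
\item $Y_h$ contains each element of $F$ that divides $G_h$, including $h$;
\item the vectors $v_h$ with $h\in J$ are linearly independent modulo $K_\Gamma$; and
\item $\sum_{h\in J}\dim\spn{v_e:e\in Y_h}\le n-\dim K_\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a tensor $\Omega=\sum c_x\,x\otimes x$ and a functional $\phi$, write $\Omega\phi=\sum c_x\phi(x)x$.
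Then $\psi(\Omega\phi)=\phi(\Omega\psi)$ for all functionals $\phi$ and $\psi$.
If $\Omega\in S(U)$, then $\Omega\phi\in U$, and $\Omega\phi=0$ whenever $\phi$ vanishes on $U$.

A \emph{stress} is a vector $\omega\in\bF^F$ for which $\sum_{e\in F}\omega_e\,e\otimes e\in T_\Gamma$.
Given a stress $\omega$, choose $\Omega\in S(K)$ that differs from this sum by a member of $\sum_{g\in\Gamma}S(G_g)$.

\begin{claim} \label{eigen}
$\Omega\alpha_e=\omega_ev_e$ for all $e\in F$.
\end{claim}
By admissibility, $\Omega=\Omega_P+\Omega_Q+\omega_e\,e\otimes e$, where $\Omega_P\in S(P_e)$ and $\Omega_Q\in S(Q_e)$.
As $\alpha_e$ vanishes on $Q_e$,
\[
\Omega\alpha_e\in \omega_e\alpha_e(e)e+P_e.
\]
As $\mu_e$ vanishes on $K$ and $\alpha_e-\mu_e$ vanishes on $P_e$,
\[
\Omega\alpha_e=\Omega(\alpha_e-\mu_e)\in Q_e+\spn e.
\]
So $\Omega\alpha_e\in G_e\cap K=\spn{v_e}$.
Comparing modulo $P_e$, and using Lemma~\ref{generic}$(iii)$, we obtain \ref{eigen}.

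The stresses form a vector space of dimension at least $|F|-\dim(S(V)/T_\Gamma)$.
By row reduction, this space has a basis $(\omega^h:h\in J)$, where $J\subseteq F$, so that $\omega^h_h=1$ and $\omega^{h'}_h=0$ for all distinct $h,h'\in J$.
Let $\Omega^h$ be the tensor chosen for $\omega^h$, and put
\[
Y_h=\{e\in F:\omega^h_e\ne0,\text{ and }\omega^{h'}_e=0\text{ for all }h'\in J-h\}.
\]
These sets are pairwise disjoint, and $(i)$ holds.

Suppose that $e\in F$ divides $G_h$, so $\alpha_e(v_h)\ne0$.
By \ref{eigen} and the symmetry of $\Omega$, every stress satisfies
\[
\omega_h\,\alpha_e(v_h)=\omega_e\,\alpha_h(v_e).
\]
Taking $\omega=\omega^h$ shows that $\omega^h_e\ne0$ and $\alpha_h(v_e)\ne0$.
Taking $\omega=\omega^{h'}$ with $h'\ne h$ then shows that $\omega^{h'}_e=0$.
This proves $(ii)$.

For each $e\in F$, the functional $\alpha_e$ vanishes on $K_\Gamma$.
For $h,h'\in J$, it follows from $(ii)$ that $\alpha_{h'}(v_h)\ne0$ exactly when $h'=h$.
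This proves $(iii)$.

Finally, choose $Y_h'\subseteq Y_h$ so that $(v_e:e\in Y_h')$ is a basis of $\spn{v_e:e\in Y_h}$.
Suppose that a linear combination $\sum c_e\alpha_e$, taken over $e\in\bigcup_hY_h'$, vanishes on $K$.
Applying $\Omega^h$ gives $\sum_{e\in Y_h'}c_e\omega_e^hv_e=0$, so $c_e=0$ for all $e\in Y_h'$.
Hence these functionals are linearly independent on $K/K_\Gamma$, and $(iv)$ follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{rep} and~\ref{halin}$(2)$]
Apply Lemma~\ref{stress} to $(E,\varnothing)$ to obtain $J$ and the sets $Y_h$.
Then $|E|-D\le|J|\le n$.
Since $D+n=kr-\binom k2$, this proves Theorem~\ref{rep}(1).

Assume from now on that $r>k$, and put $\Delta=D+n-|E|$.
Let $J_1$ be the set of $h\in J$ for which $\dim\spn{v_e:e\in Y_h}=1$.
By Lemma~\ref{stress}$(iv)$, we have $2|J|-|J_1|\le n$, so
\begin{equation} \label{J1}
|J_1|\ge n-2\Delta.
\end{equation}
Let $h\in J_1$.
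Then $G_e=G_h$ for all $e\in Y_h$, so $Y_h\subseteq G_h$.
Every element of $E\cap G_h$ divides $G_h$, so $Y_h=E\cap G_h$.
By Lemma~\ref{same}, either $Y_h=\{h\}$, or $Y_h$ is a $k$-cocircuit.

First we prove Theorem~\ref{rep}(2).
Suppose that $r\ge k^2$ and $|E|\ge kn$.
Then $2\Delta\le k(k-1)<n$, so $J_1$ has an element $g$.
Let $F=E-Y_g$.
The pair $(F,\{g\})$ is admissible, and $|F|\ge k(n-1)$.
As $S(K)\cap S(G_g)=S(K\cap G_g)$ has dimension one,
\[
\dim\bigl(S(V)/T_{\{g\}}\bigr)=D-\tbinom{k+1}2+1=(k-1)(n-1).
\]
Apply Lemma~\ref{stress} to this pair, obtaining a set $J'$ and sets $Z_h$ for $h\in J'$.
Then
\[
n-1\le|F|-(k-1)(n-1)\le|J'|\le n-1.
\]
So equality holds throughout.
It follows that $|E|=kn$, and that $Y_g$ is a $k$-cocircuit.
By Lemma~\ref{stress}$(iv)$, we have $G_e=G_h$ for all $e\in Z_h$, so $|Z_h|\le k$, by Lemma~\ref{same}.
By Lemma~\ref{stress}$(iii)$, the vectors $v_h$ with $h\in J'\cup g$ form a basis of $K$.
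If $e\in F$, then $\alpha_e(v_e)\ne0$ and $\alpha_e(v_g)=0$.
Hence $\alpha_e(v_h)\ne0$ for some $h\in J'$, and so $e\in Z_h$.
Thus the $n-1$ sets $Z_h$ partition $F$.
Each must have exactly $k$ elements, so each is a cocircuit, by Lemma~\ref{same}.
This proves Theorem~\ref{rep}(2).

For Theorem~\ref{halin}(2), let $\Gamma=\{h\in J_1:Y_h=\{h\}\}$, and let $s=|\Gamma|$.
The pair $(E-\Gamma,\Gamma)$ is admissible, and $\dim K_\Gamma=s$, as the vectors $v_h$ with $h\in J$ are independent.
Since each $G_h$ is spanned by $G_h-K$, there are linearly independent vectors $x_1,\dots,x_s$ in $\bigcup_{h\in\Gamma}(G_h-K)$.
The natural map $V\otimes V\to V\otimes(V/K)$ kills $S(K)$, and sends the tensors $x_i\otimes x_i$ to independent tensors.
Therefore $\dim(S(V)/T_\Gamma)\le D-s$.
Lemma~\ref{stress} now gives
\[
(|E|-s)-(D-s)\le n-s,
\]
that is, $s\le\Delta$.
The sets $Y_h$ with $h\in J_1-\Gamma$ are pairwise disjoint $k$-cocircuits.
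By \eqref{J1}, their number is at least
\[
n-3\Delta=3|E|-(3k-1)r+3\tbinom k2-(k-1)\ge 3|E|-(3k-1)r. \qedhere
\]
\end{proof}

\section{The proof of the exponential bounds} \label{exp}
The upper bounds follow quickly from Lemma~\ref{heavy}.

\begin{proof}[Proof of Theorem~\ref{general}$(1)$]
Fix a split $(A_f,B_f)$ for each element $f$.
We first show that a set $X$ of rank $\rho$ has fewer than $4^\rho$ elements.
For $P,Q\subseteq X$, let $c(P,Q)$ count the elements $f\in X$ with $P\subseteq A_f$ and $Q\subseteq B_f$.
If $f$ is one of these, then $f\notin\cl(P)\cup\cl(Q)$.
Every other element has $f$ in one of its two fixed sides, so
\[
c(P,Q)\le1+c(P\cup f,Q)+c(P,Q\cup f).
\]
By induction on $2\rho-r(P)-r(Q)$, it follows that $c(P,Q)\le 2^{2\rho-r(P)-r(Q)}-1$.
Thus $|X|=c(\varnothing,\varnothing)<4^\rho$.

If $A$ is a small side of $e$, then $A\cup e$ has rank at most $2k-3$, and it contains a cocircuit that contains $e$.
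So every light element is in a cocircuit of size less than $16^k$.
As $E$ is dependent, Lemma~\ref{heavy} shows that a light element exists.
Cover the light elements by $p$ such cocircuits, none contained in the union of its predecessors.
The remaining elements are independent, so there are at most $r-p$ of them, by \eqref{peel}.
Hence $|E|\le 16^kp+r-p\le16^kr$.
\end{proof}

Our examples use the Higgs lift~\cite{Higgs}.
Recall that $N$ is a \emph{quotient} of a matroid $N^+$ on the same ground set if every flat of $N$ is a flat of $N^+$.
In that case, $\min\{r_{N^+},\,r_N+j\}$ is the rank function of a matroid for each integer $j\ge0$.

\begin{lemma} \label{glue}
Let $N$ be a quotient of $N^+$, with ground set $S$, where $r(N)=t\ge1$ and $r(N^+)=t+k-1$.
Suppose that
\begin{enumerate}[$(i)$]
\item $r_{N^+}(S-Q)+r_N(Q)\ge t+k-1$ whenever $r_N(Q)<t$, and
\item for each $e\in S$, there is a partition $(P,Q)$ of $S-e$ with $r_{N^+}(P)\le k-1$ and $r_N(Q)<t$.
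\end{enumerate}
Let $E$ be the disjoint union of $n\ge2$ copies of $S$.
For $Y\subseteq E$, let $Y_i$ be the part of $Y$ in the $i$th copy, and put
\[
r(Y)=\min\Bigl\{\sum_i r_{N^+}(Y_i),\ k-1+\sum_i r_N(Y_i)\Bigr\}.
\]
This defines a minimally vertically $k$-connected matroid of rank $nt+k-1$.
\end{lemma}
\begin{proof}
The formula defines a Higgs lift $M$ of a direct sum of copies of $N$, and $r(M)=nt+k-1$.
Let $(P,Q)$ partition $E$ into non-spanning sets.
We must show that $r(P)+r(Q)\ge nt+2(k-1)$.
This is clear if both ranks are given by the first expression in the minimum, or both by the second.
So suppose that $r(P)$ is given by the first, and $r(Q)$ by the second.
For all $i$, we have $r_{N^+}(P_i)+r_N(Q_i)\ge r_N(P_i)+r_N(Q_i)\ge t$.
As $Q$ is non-spanning, $r_N(Q_i)<t$ for some $i$, and then $(i)$ supplies the required extra $k-1$.
Thus $M$ is vertically $k$-connected, and so has no coloops.

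By $(ii)$, each set $E-e$ can be partitioned into a set of rank at most $k-1$ and a non-spanning set.
Hence $M\del e$ is not vertically $k$-connected.
\end{proof}

Taking $N=U_{1,k}$ and $N^+=U_{k,k}$ gives a matroid with rank $n+k-1$ and $kn$ elements.
It has no circuit with fewer than $k$ elements, so it is minimally $k$-connected.
This shows that Theorem~\ref{tutte} is sharp.
For the exponential examples, we choose $N$ at random.

\begin{proof}[Proof of Theorem~\ref{general}$(2)$]
Let $s=2\lfloor(k-1)/24\rfloor$, let $t=3s$, and let $q=2^{s/2}$.
Take disjoint sets $X$ and $Z$ with $|X|=q$ and $|Z|=k-1$.
As $k$ is large, $4t\le|Z|\le q$.
For each $e\in X$, choose a partition $(A_e,B_e)$ of $X-e$ and a $(t-1)$-element subset $Z_e$ of $Z$, with all choices uniform and independent.
For $Y\subseteq X\cup Z$, let $h(Y)$ count how many of the $2q$ sets $A_e$ and $B_e\cup Z_e$ contain $Y$.
With positive probability, all of the following hold.
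\begin{enumerate}[(a)]
\item If $|Y|\ge s$, then $h(Y)<s$.
\item If $e\ne f$, then $|Z_e\cap Z_f|<2s$.
\item If $e\ne f$, then each of $A_e$ and $B_e$ meets each of $A_f$ and $B_f$ in at least $q/5$ and at most $q/3$ elements.
\end{enumerate}
Indeed, a given $s$-element set lies in one of the disjoint sets $A_e$ and $B_e\cup Z_e$ with probability at most $2^{1-s}$.
So (a) fails with probability at most $\binom{2q}s\binom qs2^{s(1-s)}\le 4^s/(s!)^2$.
Property (b) fails with probability at most $\binom q2\binom{t-1}{2s}4^{-2s}\le1/4$.
By the Chernoff bound, the probability that (c) fails tends to zero as $k$ grows.
Fix a choice that satisfies (a), (b), and (c).

We now define a matroid $N$ on $X\cup Z$.
For $|U|\ge s$, let $g(U)=|U|+h(U)-t$, and put
\[
\nu(Y)=\max\bigl(\{0\}\cup\{g(U):U\subseteq Y,\ |U|\ge s\}\bigr).
\]
We check that $r_N(Y)=|Y|-\nu(Y)$ is a rank function.
By (a), if $g(U)>0$, then $|U|>2s$.
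Removing an element from such a set lowers $g$ by at most one.
So $\nu(\varnothing)=0$ and $\nu(Y)\le\nu(Y\cup x)\le\nu(Y)+1$.
It remains to show that
\[
\nu(Y_1)+\nu(Y_2)\le\nu(Y_1\cup Y_2)+\nu(Y_1\cap Y_2).
\]
By monotonicity, we may assume that $\nu(Y_i)=g(U_i)>0$, where $U_i\subseteq Y_i$, for each $i$.
If $|U_1\cap U_2|\ge s$, then the inequality holds because $h(U_1)+h(U_2)\le h(U_1\cup U_2)+h(U_1\cap U_2)$.
Otherwise, by (a),
\[
g(U_1\cup U_2)\ge|U_1|+|U_2|-s-t\ge g(U_1)+g(U_2)+t-3s,
\]
and it holds because $t=3s$.
Thus $N$ is a matroid.

By definition, $r(N)\le t$, and each set $A_e$ or $B_e\cup Z_e$ has rank less than $t$.
Suppose that $Y\subseteq X$ and $r_N(Y)<t$.
Then either $|Y|<t$, or $Y$ has a subset $U$ with $|U|\ge s$ and $|Y-U|<h(U)$.
If $h(U)=1$, then $Y$ lies in some $A_e$ or $B_e$.
If $h(U)\ge2$, then $|Y|\le q/3+s$, by (a) and (c).
So $Y$ lies in some $A_e$ or $B_e$, or else $|Y|<2q/5$.
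By (c), it follows that $|Y|\le3q/5$, and that $X$ is not the union of two sets of rank less than $t$.
In particular, $r_N(X)=t$.

Every subset of $Z$ with at most $t$ elements is independent in $N$.
Otherwise, some such subset $U$ has $g(U)>0$.
Then $|U|>2s$, so $h(U)\le1$, by (b).
This forces $h(U)=1$ and $|U|=t$, which is impossible as each $Z_e$ has $t-1$ elements.

Let $N^+$ be the direct sum of $N|X$ and the free matroid on $Z$.
Then $N$ is a quotient of $N^+$, and $r(N^+)=t+k-1$.
We verify the hypotheses of Lemma~\ref{glue}.
If $r_N(Q)<t$, then $r_N(X-Q)=t$ and $|Q\cap Z|\le r_N(Q)$, which gives $(i)$.
For $(ii)$, if $e\in X$, then take $Q=B_e\cup Z_e$.
If $e\in Z$, then take $Q$ to be any $(t-1)$-element subset of $Z-e$.
In both cases $r_N(Q)<t$, and $(X\cup Z)-(Q\cup e)$ has rank at most $k-1$ in $N^+$.

Let $M$ be the matroid given by Lemma~\ref{glue} for any $n>q$.
Its rank is $r=nt+k-1\le nk$, so $|E(M)|\ge qr/k$.
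Let $Y$ be a hyperplane of $M$.
If $r(Y)=k-1+\sum r_N(Y_i)$, then some $Y_i$ has rank less than $t$ in $N$, so $Y$ misses at least $2q/5$ elements.
Otherwise $\sum r_{N^+}(Y_i)=r-1$, so $Y$ misses at least $n(t+k-1)-(r-1)>q$ elements.
Since $2q/5\ge q/k\ge2^{k/25}$ for large $k$, the theorem follows.
\end{proof}

\section{Open Problems} \label{open}
We do not expect the rank hypotheses in Theorems~\ref{tutte} and~\ref{rep}(2) to be best possible.
Theorem~\ref{Mader} suggests the following.

\begin{conjecture}
Let $M$ be a matroid of rank $r\ge3k-3$ that is either minimally $k$-connected, or representable and minimally vertically $k$-connected.
Then $|E(M)|\le k(r-k+1)$.
\end{conjecture}

For vertical connectivity and arbitrary matroids, Problem~\ref{problem} has a positive answer when $k\le3$, and a negative answer when $k$ is large.
We do not know where the change occurs, and our methods do not decide the case $k=4$.

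\begin{problem}
What is the least $k$ for which there are minimally vertically $k$-connected matroids of arbitrarily large rank $r$ with more than $k(r-k+1)$ elements?
\end{problem}

Finally, Theorem~\ref{halin}(2) finds a $k$-cocircuit once there are more than $(k-\frac13)r$ elements, and it seems likely that far fewer will do.

\begin{problem}
Is there a constant $c<1$ so that, for all $k$, every representable minimally vertically $k$-connected matroid of large rank $r$ with more than $ckr$ elements has a $k$-cocircuit?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CDZ}
J.~P. Costalonga, K. Deng, and X. Zhou, On critical circuits in $k$-connected matroids, \emph{Graphs Combin.} \textbf{34} (2018), 1589--1595.

\bibitem{DMR}
M. Develin, J.~L. Martin, and V. Reiner, Rigidity theory for matroids, \emph{Comment. Math. Helv.} \textbf{82} (2007), 197--233.

\bibitem{GJJ}
D. Garamv\"olgyi, B. Jackson, and T. Jord\'an, Sparsity, stress-independence and globally linked pairs in graph rigidity theory, arXiv:2509.03150.

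\bibitem{GJ}
D. Garamv\"olgyi and T. Jord\'an, Minimally globally rigid graphs, arXiv:2202.11617.

\bibitem{GO}
W. Ge and J. Oxley, Super-minimally $3$-connected matroids, arXiv:2603.11318.

\bibitem{Halin}
R. Halin, A theorem on $n$-connected graphs, \emph{J. Combin. Theory} \textbf{7} (1969), 150--154.

\bibitem{Higgs}
D.~A. Higgs, Strong maps of geometries, \emph{J. Combin. Theory} \textbf{5} (1968), 185--191.

\bibitem{Mader71}
W. Mader, Minimale $n$-fach zusammenh\"angende Graphen mit maximaler Kantenzahl, \emph{J. Reine Angew. Math.} \textbf{249} (1971), 201--207.

\bibitem{Mader72}
W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen, \emph{Arch. Math.} \textbf{23} (1972), 219--224.

\bibitem{Murty}
U.~S.~R. Murty, Extremal critically connected matroids, \emph{Discrete Math.} \textbf{8} (1974), 49--58.

\bibitem{Oxley81}
J. Oxley, On matroid connectivity, \emph{Quart. J. Math. Oxford (2)} \textbf{32} (1981), 193--208.

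\bibitem{Oxley}
J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, New York, 2011.

\bibitem{OW}
J. Oxley and Z. Walsh, Small cocircuits in minimally vertically $4$-connected matroids, arXiv:2110.13120.

\bibitem{RWZ}
T.~J. Reid, H. Wu, and X. Zhou, On minimally $k$-connected matroids, \emph{J. Combin. Theory Ser. B} \textbf{98} (2008), 1311--1324.

\bibitem{Wong}
P.-K. Wong, On certain $n$-connected matroids, \emph{J. Reine Angew. Math.} \textbf{299/300} (1978), 1--6.

\end{thebibliography}

\end{document}
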